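\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\rs}{\mathrm{s}}
\newcommand{\ru}{\mathrm{u}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\nmu}{\hat{\mu}}
\newcommand{\nnu}{\hat{\nu}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Wr}{Wr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

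\title{Resonant vector bundles without a contraction argument, and the conjugate points of Swift-Hohenberg pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beck, Jaquette and Pieper showed that, despite resonances, the variational equation over a stable manifold can be conjugated to a triangular polynomial normal form by an analytic frame with a computable truncation error. They used this frame to confine the conjugate points of a Swift-Hohenberg pulse to a compact interval. We give a one-page proof of the bundle theorem in any dimension. The truncation error is written as a series that always converges, so no fixed point theorem or contraction hypothesis is needed. We then confine the conjugate points by one integration by parts and one Wronskian identity. This second argument does not use the resonant bundle, and it gives a necessary and sufficient condition for the right endpoint.
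\end{abstract}

\tableofcontents

\section{Introduction}

This paper simplifies the theory that Beck, Jaquette and Pieper \cite{BJP} developed for proving, with validated numerics, the stability of pulses in the Swift-Hohenberg equation
\begin{equation}\label{E:SH}
u_t=-(1+\partial_x^2)^2u+f(u),\qquad f(u)=\nnu u^2-u^3-\nmu u,\qquad \nmu,\nnu>0.
\end{equation}
In the variables $U=(u,u_x,u_{xx},u_{xxx})$, stationary solutions satisfy
\begin{equation}\label{E:vf}
U'=G(U),\qquad G(U)=\big(U_2,\;U_3,\;U_4,\;-2U_3-U_1+f(U_1)\big),
\end{equation}
and a pulse $\varphi\not\equiv0$ is an orbit homoclinic to the origin. Its variational equation is
\begin{equation}\label{E:var}
(1+\partial_x^2)^2v=f'(\varphi(x))v.
\end{equation}
Let $\E^\ru_-$ and $\E^\rs_+$ be the two-dimensional spaces of real solutions for which $(v,v',v'',v''')$ tends to zero at $-\infty$ and at $+\infty$, respectively. We call $x$ a \emph{conjugate point} if $v(x)=v'(x)=0$ for some nonzero $v\in\E^\ru_-$. These are the intersections with the sandwich plane of \cite{BJP,BJP24}. When every intersection is one-dimensional, their number equals the number of unstable eigenvalues of the pulse \cite[Theorem 1.5]{BJP24}.

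To follow $\E^\ru_-$ as $x\to+\infty$, the authors of \cite{BJP} construct a full frame of vector bundles over the stable manifold. Resonances rule out the method of van den Berg and Mireles James \cite{BMJ}, and the main result of \cite{BJP} overcomes them. It is stated there in Lemmas 2.12 and 2.14, Theorem 6.3 and Corollary 6.9. In summary, a frame given by a recursively computed power series conjugates the variational equation to an upper triangular polynomial system. For \eqref{E:vf}, two computable numbers $Y_0$ and $Z$ are attached to a truncation of this series. If $Z<1$, the series converges and the truncation error is at most $Y_0/(1-Z)$. The frame then supplies the data for a test, developed in \cite[\S3]{BJP}, that all conjugate points lie in an interval $[-L^-_{\mathrm{conj}},L^+_{\mathrm{conj}}]$.

Our proof of the bundle theorem rests on one observation. The linear operator that propagates the truncation error raises the order of vanishing at the origin, and its norm on series of order $k$ is $O(1/k)$. Its powers therefore decay factorially, whether or not it is a contraction. Summing them proves convergence and the error bound together. This removes the fixed point formulation, the derivative estimates, the radii polynomial theorem and the hypothesis $Z<1$. It also works for a general vector field, for which \cite{BJP} carries out only the formal step.

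For the conjugate points we use the sign of $f'(\varphi)$ in the tails of the pulse, together with the fact that $\varphi'$ belongs to both $\E^\ru_-$ and $\E^\rs_+$. Two identities then replace the exponential dichotomies and matrix perturbation estimates of \cite[\S3]{BJP}, which extend those of \cite{BJ}.

Several ingredients are not ours. The recursion for the coefficients is that of \cite{BJP}, and is an instance of the Poincar\'e-Dulac procedure \cite{IY}. Factorial decay of iterates is the mechanism of Picard iteration for Volterra equations. In one variable, convergence at a regular singular point goes back to Fuchs and Frobenius; see \cite{HSW} for a Banach space treatment and \cite{M} for truncation bounds derived from a residual. A local frame could also be extracted from the nonlinear Poincar\'e-Dulac theorem, but that requires a harder convergence proof and gives neither a prescribed domain nor an error bound. The recent work \cite{KL} treats resonant manifolds with logarithmic expansions and a contraction. Monotone quadratic expressions and reduction of order are classical in oscillation theory \cite{LN,C}, and for second-order systems the finiteness of the number of conjugate points also follows from index theory \cite{OZ}. Our contribution is to show that the elementary tools suffice for the quantitative results of \cite{BJP}, and strengthen them. No result of that paper is used in our proofs.

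In \S\ref{S:bundles} we prove the bundle theorem, and in \S\ref{S:conj} we confine the conjugate points. In \S\ref{S:SH} we specialize the theorem to \eqref{E:vf} and recover the validation statement of \cite{BJP}. In \S\ref{S:num} we compare with the computation reported there.

\section{Analytic parameterization of resonant bundles}\label{S:bundles}

\subsection{Manifolds, norms and resonances}

Let $G$ be an analytic vector field on $\R^n$ with a hyperbolic equilibrium $U_*$, and suppose that
\[
DG(U_*)=\cW_0\Omega\cW_0^{-1},\qquad \Omega=\diag(\mu_1,\dots,\mu_n).
\]
The eigenvalues may be complex or repeated. We order them by nondecreasing real part, assume that exactly the first $m\ge1$ are stable, and put $\Omega^\rs=\diag(\mu_1,\dots,\mu_m)$ and $a=-\re\mu_m>0$. For $\alpha\in\N^m$ we write $|\alpha|=\sum\alpha_i$ and $\alpha\cdot\mu=\sum_{i\le m}\alpha_i\mu_i$.

As in \cite[\S2.3, \S6]{BJP}, we are given an analytic parameterization $P$ of the local stable manifold, so that
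\[
G(P(\sigma))=DP(\sigma)\Omega^\rs\sigma,\qquad P(0)=U_*,
\]
and the columns of $DP(0)$ are independent stable eigenvectors. Such a $P$ exists near $0$ whenever $\alpha\cdot\mu\ne\mu_j$ for all $j$ and all $|\alpha|\ge2$ \cite{CFL}. The orbits in the manifold are $P(e^{\Omega^\rs x}\sigma)$. With $\hat G=DG\circ P$, the variational equation along them is
\begin{equation}\label{E:var-gen}
V'=\hat G(e^{\Omega^\rs x}\sigma)V.
\end{equation}

\paragraph{Norms.} Fix $\delta>0$ and let $B_\delta=\{\sigma\in\C^m:\max|\sigma_i|\le\delta\}$. For a scalar, vector or matrix valued formal series $X=\sum X_\alpha\sigma^\alpha$ we use the norm of \cite{BJP},
\[
\|X\|=\max_j\sum_i\sum_\alpha|X^{i,j}_\alpha|\,\delta^{|\alpha|}.
\]
It is submultiplicative. A series of finite norm is continuous on $B_\delta$ and holomorphic in its interior. We assume that $\|\hat G\|<\infty$. This holds for small $\delta$, and for polynomial $G$ it holds whenever $\|P\|<\infty$. We write $X_k$ for the homogeneous part of $X$ of degree $k$, and say that $X$ has \emph{order at least $k$} if $X_l=0$ for $l<k$.

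\paragraph{Conjugacy equation.} We seek a frame $\cW$ and a normal form $\cA$ such that
\begin{equation}\label{E:conj}
\hat G(\sigma)\cW(\sigma)=D\cW(\sigma)\Omega^\rs\sigma+\cW(\sigma)\cA(\sigma),\qquad \cW(0)=\cW_0,\quad \cA(0)=\Omega.
\end{equation}
Write $\cW=\cW_0W$, $\cA=\Omega+R$ and $\cW_0^{-1}\hat G\cW_0=\Omega+H$. Then $W(0)=I$, $R(0)=H(0)=0$, and \eqref{E:conj} becomes
\begin{equation}\label{E:main}
\cD W=HW-WR,\qquad\text{where}\quad \cD X:=DX(\sigma)\Omega^\rs\sigma+X\Omega-\Omega X.
\end{equation}
The operator $\cD$ multiplies the coefficient $X^{i,j}_\alpha$ by $\lambda^{i,j}_\alpha=\alpha\cdot\mu+\mu_j-\mu_i$. Taking real parts gives
\begin{equation}\label{E:div}
|\lambda^{i,j}_\alpha|\ \ge\ a|\alpha|-\re(\mu_j-\mu_i)\ \ge\ d_{|\alpha|},\qquad d_k:=ak-\re(\mu_n-\mu_1).
\end{equation}
Thus, if $d_k>0$, then $\cD$ is invertible on formal series of order at least $k$, and $\|\cD^{-1}X\|\le\|X\|/d_k$ for such series.

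\begin{definition}
A triple $(i,j,\alpha)$ with $|\alpha|\ge1$ is a \emph{resonance} if $\lambda^{i,j}_\alpha=0$. A matrix series is \emph{resonant} if its coefficients vanish away from the resonances, and \emph{nonresonant} if they vanish at the resonances.
\end{definition}

We fix an integer $\ell\ge1$ such that every resonance has $|\alpha|\ge\ell$. The choice $\ell=1$ is always allowed.

\subsection{The bundle theorem}

\begin{theorem}\label{T:main}
Equation \eqref{E:conj} has exactly one formal solution with $W$ nonresonant and $R$ resonant. It has the following properties.
\begin{enumerate}
\item[(i)] $R$ is a strictly upper triangular polynomial.
\item[(ii)] $\|W\|<\infty$. More precisely, let $d_{N+1}>0$ and let $\bar W$ be any polynomial that agrees with $W$ through degree $N$. Then the residual $F=H\bar W-\bar WR-\cD\bar W$ has order at least $N+1$, and
\begin{equation}\label{E:bound}
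\|W-\bar W\|\ \le\ Y\,(1+z_1+z_1z_2+z_1z_2z_3+\cdots)\ \le\ Y\,e^{(\|H\|+\|R\|)/a},
\end{equation}
where
\[
Y=\|\cD^{-1}F\|<\infty,\qquad z_k=\frac{\|H\|}{d_{N+k+1}}+\frac{\|R\|}{d_{N+k+\ell}}.
\]
\item[(iii)] For every $\sigma\in B_\delta$ the matrix $\cW(\sigma)$ is invertible, and
\[
M(x)=\cW(e^{\Omega^\rs x}\sigma)\,e^{\Omega x}e^{R(\sigma)x},\qquad x\ge0,
\]
is a fundamental matrix of \eqref{E:var-gen}. The first $m$ columns of $\cW$ span the invariant stable bundle. Each remaining column is an unstable bundle: for $j>m$, the solution with $V(0)=\cW(\sigma)e_j$ satisfies $|V(x)|\ge Ce^{x\re\mu_j}|V(0)|$ for $x\ge0$, with $C>0$ independent of $\sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Equation \eqref{E:main} holds in degree zero, and in degree $k\ge1$ it reads
\begin{equation}\label{E:rec}
\cD W_k+R_k=H_k+\sum_{0<l<k}\big(H_lW_{k-l}-W_{k-l}R_l\big).
\end{equation}
The right side involves the unknowns only in lower degrees. Its resonant part must be $R_k$, and its nonresonant part, divided by the multipliers $\lambda^{i,j}_\alpha$, must be $W_k$. This gives existence and uniqueness. By \eqref{E:div}, a resonance satisfies $0<a|\alpha|\le\re(\mu_j-\mu_i)$. Hence $i<j$ and $|\alpha|$ is bounded, which proves (i).

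For (ii), the error $E=W-\bar W$ has order at least $N+1$ and satisfies $\cD E=F+HE-ER$. So $F$ also has order at least $N+1$. Its norm is finite because $\bar W$ and $R$ are polynomials. As formal series,
\begin{equation}\label{E:tail}
E=\cD^{-1}F+\cK E,\qquad \cK X:=\cD^{-1}(HX-XR).
\end{equation}
Let $X$ have order at least $N+k$, with $k\ge1$. Then $HX$ and $XR$ have orders at least $N+k+1$ and $N+k+\ell$. Therefore $\cK X$ has order at least $N+k+1$, and $\|\cK X\|\le z_k\|X\|$. When we iterate \eqref{E:tail}, the order of the remainder $\cK^kE$ tends to infinity. Coefficient by coefficient, we obtain
\[
E=\sum_{k\ge0}\cK^k\cD^{-1}F,\qquad \|\cK^k\cD^{-1}F\|\le z_1\cdots z_k\,Y.
\]
Since $d_{N+k+\ell}\ge d_{N+k+1}>ak$, we have $z_k\le(\|H\|+\|R\|)/(ak)$, and \eqref{E:bound} follows.

For (iii), the resonance relation gives $R(e^{\Omega^\rs x}\sigma)=e^{\Omega x}R(\sigma)e^{-\Omega x}$. Hence $\tilde M(x)=e^{\Omega x}e^{R(\sigma)x}$ solves $\tilde M'=\cA(e^{\Omega^\rs x}\sigma)\tilde M$. By \eqref{E:conj} and the product rule, $M$ solves \eqref{E:var-gen} for $x>0$, and so by continuity for $x\ge0$. It is invertible for large $x$, because $\cW(e^{\Omega^\rs x}\sigma)\to\cW_0$. It is therefore invertible for all $x\ge0$, and in particular $M(0)=\cW(\sigma)$ is invertible. By compactness, $\cW^{\pm1}$ are bounded on $B_\delta$. Finally, $e^{R(\sigma)x}$ is upper triangular, has unit diagonal, and is polynomial in $x$. So $\tilde M(x)$ preserves $\C^m\times\{0\}$ and decays exponentially on it. If the last nonzero entry of $\xi\in\C^n$ is $\xi_j$ with $j>m$, then the $j$th entry of $\tilde M(x)\xi$ is $e^{\mu_jx}\xi_j$. These two facts give the assertions about the bundles.
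\end{proof}

\section{Confining the conjugate points to a compact interval}\label{S:conj}

We return to \eqref{E:vf}. The eigenvalues at the origin are the roots of $(1+z^2)^2+\nmu$. They are not real, and they satisfy
\begin{equation}\label{E:evals}
\mu_2=\bar\mu_1,\qquad \mu_3=-\mu_1,\qquad \mu_4=-\mu_2,\qquad a=-\re\mu_1=\sqrt{\tfrac12\big(\sqrt{1+\nmu}-1\big)}.
\end{equation}
The eigenvectors are $(1,\mu_j,\mu_j^2,\mu_j^3)^T$. Since $\re(\alpha\cdot\mu)\le-2a$ for $|\alpha|\ge2$, the parameterization $P$ exists. We denote its first component by $p$.

Fix real numbers $L_\pm$ such that
\begin{equation}\label{E:sign}
f'(\varphi(x))<0\qquad\text{for }x\le-L_-\text{ and for }x\ge L_+.
\end{equation}
These are easy to find, because $f'(u)=-\nmu+2\nnu u-3u^2$ is negative for $u\le\nmu/(2\nnu)$. If the orbit of $\varphi$ lies in $P(B_\delta)$ at $x_0$, then $|\varphi(x)|\le\|p\|e^{-a(x-x_0)}$ for $x\ge x_0$. So we may take
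\[
L_+=x_0+\frac1a\max\Big\{0,\ \log\frac{2\nnu\|p\|}{\nmu}\Big\}.
\]
The unstable manifold gives $L_-$ in the same way.

\subsection{The left endpoint}

For solutions $v,w$ of \eqref{E:var}, put $\beta(v,w)=v'(w''+w)-v(w'''+w')$. Differentiation gives
\begin{equation}\label{E:energy}
\beta(v,w)'=(v''+v)(w''+w)-f'(\varphi)vw.
\end{equation}

\begin{proposition}\label{P:left}
A nonzero $v\in\E^\ru_-$ has no double zero in $(-\infty,-L_-]$, and a nonzero $v\in\E^\rs_+$ has none in $[L_+,\infty)$. In particular, we may take $L^-_{\mathrm{conj}}=L_-$.
\end{proposition}

\begin{proof}
By \eqref{E:sign} and \eqref{E:energy}, $\beta(v,v)$ is strictly increasing on the half-line in question. It tends to zero at the infinite end, so it has no zero on that half-line. But it vanishes wherever $v=v'=0$.
\end{proof}

\subsection{The right endpoint}

The right side of \eqref{E:energy} is symmetric in $v$ and $w$. Hence
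\[
\omega(v,w):=\beta(v,w)-\beta(w,v)=(v'w''-v''w')-(vw'''-v'''w)-2(vw'-v'w)
\]
is independent of $x$. Letting $x\to\mp\infty$ shows that $\omega$ vanishes on $\E^\ru_-$ and on $\E^\rs_+$. Both spaces contain $\psi=\varphi'$. Choose bases $(\psi,v_\ru)$ of $\E^\ru_-$ and $(\psi,v_\rs)$ of $\E^\rs_+$, and set
\[
\Delta_\ru=\psi v_\ru'-\psi'v_\ru,\qquad \Delta_\rs=\psi v_\rs'-\psi'v_\rs,\qquad c=\omega(v_\rs,v_\ru).
\]
The conjugate points are the zeros of $\Delta_\ru$. By Proposition \ref{P:left}, $\Delta_\rs$ has no zero in $[L_+,\infty)$.

\begin{proposition}\label{P:right}
If $c=0$, there is no conjugate point in $[L_+,\infty)$. If $c\ne0$, the conjugate points in $[L_+,\infty)$ are the zeros of
\[
\kappa(x)=\frac{\Delta_\ru(L_+)}{c\,\Delta_\rs(L_+)}+\int_{L_+}^x\frac{\psi(y)^2}{\Delta_\rs(y)^2}\,dy,
\]
and $\kappa$ increases strictly to $+\infty$. So there is at most one of them, and for $L^+_{\mathrm{conj}}\ge L_+$ the interval $[L^+_{\mathrm{conj}},\infty)$ is free of conjugate points if and only if $\kappa(L^+_{\mathrm{conj}})>0$.
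\end{proposition}

\begin{proof}
Let $\Wr$ be the $3\times3$ Wronskian of $(\psi,v_\rs,v_\ru)$. Then
\[
\Wr=\psi\,\omega(v_\rs,v_\ru)+v_\rs\,\omega(v_\ru,\psi)+v_\ru\,\omega(\psi,v_\rs)=c\,\psi.
\]
Indeed, the first bracket in $\omega$ gives the expansion of $\Wr$ along its top row, and the other two give determinants with a repeated row. Next, using $(\psi v'-\psi'v)'=\psi v''-\psi''v$ and multiplying out, we find
\[
\Delta_\rs\Delta_\ru'-\Delta_\rs'\Delta_\ru=\psi\Wr=c\,\psi^2.
\]
Thus $(\Delta_\ru/\Delta_\rs)'=c\,\psi^2/\Delta_\rs^2$ on $[L_+,\infty)$. If $c=0$, the ratio is constant. The constant is not zero, since otherwise the independent solutions $\psi$ and $v_\ru$ would be proportional on an interval. If $c\ne0$, then $\Delta_\ru=c\,\Delta_\rs\kappa$, and $\kappa$ is strictly increasing.

It remains to show that the integral diverges. For large $x$ we have $\varphi(x)=p(e^{\Omega^\rs x}\sigma)$ with $\sigma\ne0$. The two $\sigma$-derivatives of this expression span the complexification of $\E^\rs_+$. Hence $\Delta_\rs=O(e^{-2ax})$, while $e^{ax}\psi(x)$ differs from a nonzero periodic function by $O(e^{-ax})$. This gives the divergence.
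\end{proof}

\begin{remark}
The integrand in $\kappa$ is determined by the stable manifold and its tangent vectors, and $v_\ru$ enters only through its initial data at $L_+$. So the unstable bundle is not needed here, and the sign of $\kappa(L_+)$ already counts the conjugate points in $[L_+,\infty)$. Any intersection there is one-dimensional, since $\psi$ has no double zero.
\end{remark}

\subsection{Comparison of hypotheses}

Let $B_\infty$ be the matrix of the limiting equation $(1+\partial_x^2)^2v=-\nmu v$ in the coordinates $(v,v'',v'''+2v',v')$. Let $K$ be the Euclidean condition number of a matrix of its eigenvectors. The criteria for both endpoints in \cite[Propositions 3.4 and 3.11]{BJP} require, among other conditions, that $L=L^\pm_{\mathrm{conj}}>0$ satisfy
\begin{equation}\label{E:tau}
\frac{KK_B}{C_B}e^{-C_BL}<1,\qquad\text{where}\quad |f'(\varphi(x))+\nmu|\le K_Be^{-C_B|x|}\ \text{ for }\pm x\ge L.
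\end{equation}

\begin{lemma}
If \eqref{E:tau} holds, then $f'(\varphi(x))<-\nmu/2$ for $\pm x\ge L$.
\end{lemma}

\begin{proof}
As above, $e^{a|x|}\varphi(x)$ does not tend to zero at either end. Since $\nnu>0$, this forces $C_B\le a$. The vector $(1,-1,\rmi,\rmi)^T$ has length $2$, and $\rmi I-B_\infty$ maps it to $(0,0,\nmu,0)^T$. Diagonalizing $B_\infty$ shows that $(\rmi I-B_\infty)^{-1}$ has Euclidean norm at most $K/a$. Hence $2\le K\nmu/a$, and $K_Be^{-C_BL}<C_B/K\le\nmu/2$.
\end{proof}

Proposition \ref{P:left} therefore contains the left endpoint criterion of \cite{BJP}. At the right endpoint we do not rederive their sufficient inequality. Proposition \ref{P:right} replaces it by an exact condition under weaker hypotheses, and so certifies every endpoint that their inequality does.

\section{The bundles over the Swift-Hohenberg stable manifold}\label{S:SH}

\subsection{The normal form}

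As in \cite{BJP}, let the columns of $\cW_0$ be $(1,\mu_j,\mu_j^2,\mu_j^3)^T$, up to factors of a common modulus. For \eqref{E:vf} we have
\[
H=(2\nnu p-3p^2)\,\cW_0^{-1}e_4e_1^T\cW_0,\qquad d_k=(k-2)a.
\]
By \eqref{E:evals}, the real part of the resonance relation forces $i\le2<j$. The relation then reads $\alpha\cdot\mu=\mu_i+\mu_{j-2}$. Since $\mu_1$ and $\mu_2$ are independent over $\R$, this means that $\sigma^\alpha=\sigma_i\sigma_{j-2}$. We may thus take $\ell=2$, and for certain constants $a_{ij}$,
\[
\cA(\sigma)=\begin{pmatrix}
\mu_1&0&a_{13}\sigma_1^2&a_{14}\sigma_1\sigma_2\\
0&\mu_2&a_{23}\sigma_1\sigma_2&a_{24}\sigma_2^2\\
0&0&-\mu_1&0\\
0&0&0&-\mu_2
\end{pmatrix}.
\]
Theorem \ref{T:main} provides the frame on every polydisc for which $\|p\|<\infty$.

\begin{remark}
Choose the columns of $DP(0)$ to be complex conjugates, and let $\Sigma$ be the matrix of the permutation $(12)(34)$. The involution $X\mapsto\Sigma\,\overline{X(\bar\sigma_2,\bar\sigma_1)}\,\Sigma$ fixes $H$, respects products and commutes with $\cD$. By uniqueness it fixes $W$ and $R$. On the real manifold $\sigma_2=\bar\sigma_1$, the columns of $\cW$ therefore form conjugate pairs, whose real and imaginary parts give a real frame.
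\end{remark}

\subsection{\emph{A posteriori} error bounds}

Let $N\ge2$, and let $p^N$ and $W^N$ be the Taylor polynomials of degree $N$ of $p$ and $W$. Let $H^N$ be obtained from $H$ by replacing $p$ with $p^N$, and let $\Pi_\infty$ delete the terms of degree at most $N$. By \eqref{E:rec}, $W^N$ and $R$ are computed from $p^N$ in finitely many steps. The same is then true of each constant below.

\begin{corollary}\label{C:SH}
Suppose that $\|p-p^N\|\le\epsilon$. Put $K_1=K_2=\frac1{(N+1)a}$, $K_3=K_4=\frac1{(N-1)a}$, and
\begin{align*}
\epsilon_\infty&=(2\nnu+6\|p^N\|+3\epsilon)\,\epsilon,\\
Y_0&=\max_j\Big\{\big\|\big[\cD^{-1}\Pi_\infty(H^NW^N-W^NR)\big]e_j\big\|+K_j\epsilon_\infty\|\cW_0^{-1}\|\,\|\cW_0W^Ne_j\|\Big\},\\
Z_k&=\frac{\|H^N\|+\epsilon_\infty\|\cW_0^{-1}\|\,\|\cW_0\|}{(N+k-1)a}+\frac{\|R\|}{(N+k)a}.
\end{align*}
Then
\[
\|W-W^N\|\le Y_0(1+Z_1+Z_1Z_2+\cdots)<\infty.
\]
In particular, $\|W-W^N\|\le Y_0/(1-Z_1)$ if $Z_1<1$.
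\end{corollary}

\begin{proof}
Take $\bar W=W^N$ in Theorem \ref{T:main}. Then $F=\Pi_\infty F=\Pi_\infty(HW^N-W^NR)$. We have $H-H^N=g\,\cW_0^{-1}e_4e_1^T\cW_0$, where the scalar series $g$ has order at least $N+1$ and $\|g\|\le\epsilon_\infty$. By \eqref{E:div}, $1/|\lambda^{i,j}_\alpha|\le K_j$ for $|\alpha|\ge N+1$. Hence $Y\le Y_0$ and $z_k\le Z_k\le Z_1$.
\end{proof}

In the notation of \cite[\S6]{BJP}, the unknown $\mathcal B$ is $W+R$. The equation $\mathcal B=\Psi(\mathcal B)$ is \eqref{E:rec}, and the fixed point equation for the tail map $T$ is \eqref{E:tail}. These have unique solutions even among formal series. Corollary 6.9 of that paper, where $\delta=1$, bounds the tail by any $r_0>0$ with $Y_0^*+Z^*r_0<r_0$. Here $Y_0^*$ and $Z^*$ denote the constants of its Lemmas 6.7 and 6.8.

Those constants contain a small slip. In \cite[Lemma 6.6]{BJP}, the value $1/(Na)$ appears in place of $K_3$ and $K_4$. However, for odd $N$ and $\alpha=(\frac{N+3}2,\frac{N-1}2)$ we have $|\alpha|=N+1$ and $\lambda^{1,3}_\alpha=-(N-1)a$. Once this is corrected, $Y_0\le Y_0^*$ and $Z_1\le Z^*$ by the triangle inequality, so Corollary \ref{C:SH} contains their result.

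\begin{remark}
The conclusion also holds with the constants exactly as printed. The following check is needed for nothing else.

First, $Y\le Y_0^*$ remains true. The factor $1/((N-1)a)\le2/(Na)$ is needed only in degree $N+1$. In that degree, $(H-H^N)W^Ne_j$ involves only the first entry of $\cW_0e_j$. The excess is covered by the second entry, which has larger modulus and is counted in $\|\cW_0W^Ne_j\|$, although $e_1^T$ discards it.

Next, put $\eta=\|H\|/a$ and $\zeta=\|R\|/a$. The printed constant satisfies
\[
Z:=\frac\eta N+\frac\zeta{N+2}\le Z^*<1,
\]
and we set $r=Y/(1-Z)<r_0$. The multipliers of degree one have modulus at least $a$, so \eqref{E:rec} with $k=1,2$ gives $\zeta\le\eta+\eta^2$. Whether $\zeta\le\eta$ or $\zeta>\eta$, it follows that $\zeta(1-\zeta)\le\eta$.

The entries of $\cW_0^{-1}e_4$ have moduli proportional to $\prod_{k\ne i}|\mu_i-\mu_k|^{-1}$. These are equal, because the eigenvalues are the corners of a rectangle. So rows $3$ and $4$ carry half the norm of each column of $HE$. Let $t_\rs$ and $t_\ru$ be the largest norms among the first two and the last two columns of $E$. They are finite by Theorem \ref{T:main}, and \eqref{E:div} and \eqref{E:tail} give
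\[
t_\rs\le Y+\frac{\eta\,t_\rs}{N+2},\qquad t_\ru\le Y+\theta\,t_\ru+\frac{\zeta\,t_\rs}{N+1},\qquad \theta:=\frac\eta2\Big(\frac1N+\frac1{N+2}\Big).
\]
The first inequality yields $t_\rs\le(1-\frac\zeta{N+2})r$. Since
\[
Z-\theta-\frac\zeta{N+1}\Big(1-\frac\zeta{N+2}\Big)=\frac1{N+2}\Big(\frac\eta N-\frac{\zeta(1-\zeta)}{N+1}\Big)\ge0,
\]
the second yields $(1-\theta)t_\ru\le(1-Z)r+(Z-\theta)r$. Thus $\|E\|\le r<r_0$.
\end{remark}

\section{Comparison with the reported computation}\label{S:num}

The example in \cite[\S7]{BJP} has $\nmu=0.2$, $\nnu=1.6$, $\delta=1$ and $N=35$. We have not repeated its interval computations. Inserting the bounds from Table 3 of that paper into Corollary \ref{C:SH} gives
\[
Y_0\le1.36\cdot10^{-9},\qquad Z_1\le0.698+\tfrac{37}{36}(0.0559)\le0.756,\qquad Z_2\le\tfrac{35}{36}(0.698)+0.0559\le0.735.
\]
Therefore
\[
\|W-W^N\|\le Y_0\Big(1+\frac{Z_1}{1-Z_2}\Big)<5.3\cdot10^{-9},
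\]
which is within the reported radius $5.45\cdot10^{-9}$. Achieving $Z<1$ is described there as one of the two main difficulties of the bundle computation. Corollary \ref{C:SH} gives a finite bound for every $N\ge2$.

At these parameters $f'(u)=-3(u-\frac1{15})(u-1)$. Condition \eqref{E:sign} thus holds on any tail of the pulse where $\varphi<1/15$. By comparison, the left endpoint estimate in \cite[\S7.1]{BJP} applies once $|\sigma|\le3.43\cdot10^{-5}$.

\end{document}
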